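\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\nteq}{\trianglelefteq}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Monomial groups of odd order]{Primitive characters inducing irreducibly\\ in monomial groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C15}

\begin{abstract}
Let $G$ be an M-group of odd order. Isaacs conjectured that a primitive character of a subgroup which induces irreducibly to $G$ must be linear. We show that this is false: for every odd prime $p$, there is a counterexample of derived length $4$ in which the primitive character has $p$-power degree. This derived length is the smallest possible. Namely, we prove that in an arbitrary M-group of odd order, every normal subgroup $N$ with $N''$ nilpotent has the conjectured property. In particular, such a subgroup is an M-group.
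\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group and $\chi\in\Irr G$. Then $\chi$ is induced from a primitive character of some subgroup, and usually from several. The character $\chi$ is \emph{monomial} if one of these primitive characters is linear, and \emph{super-monomial} if all of them are. Accordingly, $G$ is an \emph{M-group}, or a \emph{super M-group}, if all its irreducible characters have the respective property.

The question whether normal subgroups of M-groups are M-groups goes back to Dornhoff~\cite{dornhoff}. Dade~\cite{dade73} and van der Waall found a counterexample of order $2^9\cdot 7$, but for groups of odd order the question is open. There, the answer is known to be positive for nilpotent by supersolvable groups (Parks~\cite{parks}), for groups with a Sylow tower (Gunter~\cite{gunter}), and for groups of order $p^aq^b$ (Loukaki~\cite{loukakithesis}). Dade~\cite{dade81} proved that a monomial character of odd prime power degree of a solvable group has monomial constituents on all subnormal subgroups.

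Isaacs conjectured that \emph{every M-group of odd order is a super M-group} (see \cite{i87} and \cite[Section~2]{lewis10}). This would settle Dornhoff's question for odd order~\cite[Corollary~2.2]{lewis10}. Special cases are due to Lewis~\cite{lewis10} and F{\ae}rgeman~\cite{faergeman}. For more recent work around the conjecture, see \cite{bk,cm}.

In this paper, we disprove the conjecture. Let $p$ and $q$ be odd primes such that $p$ has even order $2j$ modulo $q$. We construct an M-group of odd order and derived length $4$ in which a primitive character of degree $p^j$ induces irreducibly (Theorem~\ref{t:main}). The construction occupies Section~\ref{sec:example} and needs only Clifford theory.

The idea is as follows. Our group has the form $K\rtimes(E\rtimes T)$, where $E$ is a $p$-group of class two and $T$ is a $q$-group. There is an extraspecial subgroup $E_0\leq E$ such that $E_0T$ has a nonlinear primitive character, lying above a fully ramified character of the center of $E_0$. We build $K$ so that, whenever a character of $K$ is fixed by an element of $T$ acting nontrivially on $E$, its stabilizer in $E$ is larger than $E_0$ and produces only monomial characters. For this we use semilinear groups without regular orbits, a classical source of examples (see~\cite{mw}, and compare Fukushima's work on Hall subgroups~\cite{fukushima}). On the other hand, an abelian normal subgroup $W\leq K$ has a character whose stabilizer is $W\times E_0$ and whose $T$-orbit is a coset of a subgroup of $\Irr W$. This character becomes $T$-invariant on a non-normal subgroup of $W$, and so the primitive character of $E_0T$ reappears.

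In the second part of the paper, we show that there is no counterexample of smaller derived length. More is true: if $G$ is any M-group of odd order and $N\nteq G$ is such that $N/\mathbf F(N)$ is abelian by nilpotent, then $N$ is a super M-group (Theorem~\ref{t:positive}). This also answers Dornhoff's question for such $N$. We do not settle his question in general.

Sections~\ref{sec:sympl} and~\ref{sec:ind} contain preliminary material for the second part, in the tradition of Isaacs~\cite{i73} and Dade~\cite{dade81}. In Section~\ref{sec:good}, we show that monomiality forces good elements to act hyperbolically, and we construct characters for which a given element is good. Here we follow Loukaki's idea~\cite{loukakiext} of exchanging a character for an extendible one with a prescribed stabilizer. We also use the Clifford theory above the Isaacs correspondence, due to Lewis~\cite{lewis97} and Ladisch~\cite{ladisch}. The proof is completed in Section~\ref{sec:positive}.

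Our notation is that of~\cite{isaCT}. We write $G_\theta$ for the stabilizer of $\theta$ in $G$, and $\chi_H$ for the restriction of $\chi$ to $H$.

\section{The counterexample}\label{sec:example}

\begin{thm}\label{t:main}
Let $p$ and $q$ be odd primes such that $p$ has even order $2j$ modulo $q$. Then there is an M-group $G$ of odd order and derived length at most $4$, with a subgroup $H$ and a primitive character $\gamma\in\Irr H$ of degree $p^j$, such that $\gamma^G$ is irreducible.
\end{thm}

Every odd prime $p$ occurs, as we may take for $q$ an odd prime divisor of $p^2+1$. By Theorem~\ref{t:positive}, the derived length of $G$ is exactly $4$.

We assemble $G$ from two pieces. Let $k=\FF_q(\eps)$, where $\eps$ is a primitive $p$-th root of unity. Let $F/k$ be the extension of degree $p$, and let $\sigma$ generate its Galois group. The elements of norm $1$ in $F$ form a cyclic group of order $1+|k|+\dots+|k|^{p-1}$. This number is odd, prime to $q$, and congruent to $p$ modulo $p^2$. Thus the group is $\langle\eps\rangle\times R_0$, with $|R_0|$ prime to $2pq$. We let it act on $F$ by multiplication, and set
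\[
 P_0=\langle\eps\rangle\times\langle\sigma\rangle
 \qquad\text{and}\qquad \Gamma=R_0\rtimes P_0 .
\]
The diagonal action of $\Gamma$ on $F\oplus F$ commutes with the map
\[
 z\colon (a,b)\mapsto(a+b,b),
\]
which has order $q$. Let $W_0$ be the dual group of $F\oplus F$, so that $\Irr W_0=F\oplus F$. Set $K_0=W_0\rtimes R_0$. Then $P_0\times\langle z\rangle$ acts on $K_0$.

\begin{lemma}\label{l:semilinear}
\begin{enumerate}
\item[(a)] Every $z$-invariant $\theta\in\Irr K_0$ has a nontrivial stabilizer in $P_0$.
\item[(b)] If $u\in F\setminus k$, then $(u,1)$ has trivial stabilizer in $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\lambda\in\Irr W_0$ lie below $\theta$. Then $z$ permutes the $R_0$-orbit of $\lambda$, whose length is prime to $q$. So $z$ fixes a point of this orbit, and we may assume that $\lambda=(a,0)$.

If $a=0$, then $\theta$ is a character of $R_0$, and is fixed by $\eps$. If $a\neq0$, then $\lambda$ has trivial stabilizer in $R_0$, and $\theta=\lambda^{K_0}$. Since $a^\sigma/a$ has norm $1$, we have $a^\sigma\in a\eps^iR_0$ for some $i$. Thus $\sigma\eps^{-i}$ fixes the orbit of $\lambda$, and therefore fixes $\theta$.

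(b) The stabilizer of $1\in F$ in $\Gamma$ is $\langle\sigma\rangle$, and its nontrivial elements move $u$.
\end{proof}

Let $K=K_0^q$, with factors indexed by $\mathbb Z/q$, and write $K=W\rtimes R$, where $W=W_0^q$ and $R=R_0^q$. The wreath product $(P_0\times\langle z\rangle)\wr\langle\tau\rangle$ acts on $K$, where $\tau$ is the shift $(x_i)^\tau=(x_{i+1})$. It contains the subgroup
\[
 T=\Bigl\{\,(z^{c_i})_i\,\tau^m \Bigm| \sum_i c_i\equiv m \pmod q\,\Bigr\}
\]
of order $q^q$. Let $T_0$ be the abelian subgroup of $T$ defined by $m=0$. The point of this choice is that
\begin{equation}\label{eq:power}
 t^q=(z^m,\dots,z^m)\neq1
 \qquad\text{for all } t=(z^{c_i})_i\,\tau^m\in T\setminus T_0 .
\end{equation}

Now we come to the second piece. Let $\FF=\FF_p(\omega)$, where $\omega$ is a primitive $q$-th root of unity. Then $|\FF|=p^{2j}$, and the automorphism $x\mapsto\bar x$ of order two inverts $\omega$. Choose $\iota\neq0$ with $\bar\iota=-\iota$, and let $\Tr\colon\FF\to\FF_p$ be the trace. On $V=\FF^3$ we have the (degenerate) alternating form
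\[
 \langle x,y\rangle=\Tr\bigl(\iota(x_1\bar y_1-x_2\bar y_2)\bigr).
\]
Let $E=V\times\FF_p$, with multiplication $(x,a)(y,b)=(x+y,\,a+b+\frac12\langle x,y\rangle)$, and let $Z=0\times\FF_p$. Then $E/Z=V$, and the form is the commutator map. An element $(z^{c_i})_i\,\tau^m$ of $T$ acts on $E$ by $(x,a)\mapsto(\omega^mx,a)$.

Define homomorphisms $\pi_i\colon E\to P_0$ by
\[
 \pi_i(x,a)=\eps^{\Tr(\omega^ix_3)}\,\sigma^{\Tr(\omega^i(x_2+\omega x_3))}.
\]
The map $(\pi_i)_i\colon E\to P_0^q$ commutes with the action of $T$. Thus $E\rtimes T$ acts on $K$, and we set
\[
 G=K\rtimes(E\rtimes T).
\]
This group has odd order. Since $T_0$ centralizes $RE$ and $Z$ centralizes $K$, we have $G'\leq WRET_0$, $G''\leq WRZ$ and $G'''\leq W$. So $G$ has derived length at most $4$.

For $S\leq P_0$, let $E(S)$ be the group of all $e\in E$ with $\pi_i(e)\in S$ for every $i$. Set $E_0=E(1)$.

\begin{lemma}\label{l:hermitian}
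\begin{enumerate}
\item[(a)] If $S\neq1$, then $E(S)$ has a $T$-invariant abelian subgroup $A\geq Z$ with $\mathbf C_{E(S)}(A)=A$.
\item[(b)] $E_0$ is extraspecial of order $p^{2j+1}$, and $T$ acts irreducibly on $E_0/Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The powers of $\omega$ span $\FF$ over $\FF_p$. Therefore $E_0/Z$ is given by $x_2=x_3=0$, which yields (b).

Suppose that $|S|=p$, say $S=\{\eps^a\sigma^b\mid ma+nb=0\}$ with $0\neq(m,n)\in\FF_p^2$. Then $E(S)/Z$ is given by
\[
 nx_2+(m+n\omega)x_3=0 .
\]
As $\omega\notin\FF_p$, the coefficient of $x_3$ is nonzero. Thus $E(S)/Z$ is an $\FF$-subspace that projects onto the $(x_1,x_2)$-plane. This is also true for $S=P_0$. In either case, the subspace $A/Z$ of $E(S)/Z$ defined by $x_1=x_2$ is its own orthogonal space in $E(S)/Z$.
\end{proof}

\begin{prop}\label{p:monomial}
$G$ is an M-group.
\end{prop}
\begin{proof}
Let $\chi\in\Irr G$, and let $\lambda\in\Irr W$ lie below $\chi$. Set $Y=(RET)_\lambda$. Then $\lambda$ has an extension $\tilde\lambda$ to $G_\lambda=W\rtimes Y$ that is trivial on $Y$, and $\chi=(\tilde\lambda\psi)^G$ with $\psi\in\Irr Y$. Let $\mu\in\Irr R_\lambda$ lie below $\psi$. Since $R_\lambda$ is an abelian normal Hall subgroup of $Y$, we have $Y_\mu=R_\lambda\rtimes D$. After conjugating the pair $(\lambda,\mu)$ by an element of $R$, we may assume that $D\leq ET$. As before, $\psi$ is induced from the product of a linear character of $Y_\mu$ and an irreducible character of $D$. So it suffices to show that $D$ is an M-group.

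The pair $(\lambda,\mu)$ defines a linear character of $WR_\lambda$ that induces to some $\theta\in\Irr K$, and $\theta$ determines the pair up to conjugacy in $K$. It follows that $G_\theta=KD$, and so $D=(ET)_\theta$. Replacing $\theta$ by a conjugate under $E$, we may assume that $D=E_\theta\rtimes T_\theta$.

If $T_\theta\leq T_0$, then $D$ is nilpotent, and we are done. Otherwise, write $\theta=\prod_i\theta_i$ with $\theta_i\in\Irr K_0$, and choose $t\in T_\theta\setminus T_0$. By~\eqref{eq:power}, every $\theta_i$ is $z$-invariant. Since $t$ permutes the factors of $K$ transitively, the $\theta_i$ are then all equal. Let $S$ be their stabilizer in $P_0$. Then $E_\theta=E(S)$, and $S\neq1$ by Lemma~\ref{l:semilinear}(a). Choose $A$ as in Lemma~\ref{l:hermitian}(a), so that $A\nteq D$.

Let $\eta\in\Irr D$. Suppose first that $Z\not\leq\ker\eta$, and let $\nu\in\Irr A$ lie below $\eta$. Then $\nu$ is faithful on $Z$, so its stabilizer in $E_\theta$ is $\mathbf C_{E_\theta}(A)=A$. Thus $D_\nu/A$ is a $q$-group, and $\nu$ extends to $D_\nu$. Hence $\eta$ is induced from the product of a linear character and a character of a $q$-group, and is monomial. If $Z\leq\ker\eta$, the same argument applies to the abelian normal subgroup $E_\theta/Z$ of $D/Z$.
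\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
It remains to find $H$ and $\gamma$. Fix $u\in F\setminus k$, and let $\lambda\in\Irr W$ have all its components equal to $(u,1)$. Let $\Lambda\leq\Irr W$ consist of the characters with components $(c_i,0)$, where $c_i\in\FF_q$. Then $|\Lambda|=q^q=|T|$, and $T$ stabilizes both $\Lambda$ and the coset $\lambda+\Lambda$. The stabilizer of $\lambda$ in $T$ is $T\cap\langle\tau\rangle=1$. So $T$ acts regularly on this coset.

We claim that $G_\lambda=W\times E_0$. By Lemma~\ref{l:semilinear}(b), the stabilizer of $\lambda$ in $RE$ is the kernel of the map $RE\to\Gamma^q$, which is $E_0$. If the stabilizer in $RET$ were larger, it would contain an element of order $q$. This element is conjugate under $RE$ to an element of $T$, which lies in $T_0$ by~\eqref{eq:power}. As $T_0$ centralizes $RE$, our element itself lies in $T_0$. This contradicts $T_\lambda=1$, and the claim follows.

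Let $W_1$ be the intersection of the kernels of the characters in $\Lambda$, and set
\[
 H=W_1\rtimes(E_0\rtimes T).
\]
The restriction $\lambda_1$ of $\lambda$ to $W_1$ is invariant in $H$, and so has an extension $\tilde\lambda_1$ that is trivial on $E_0T$. Let $\delta$ be a faithful irreducible character of $E_0$. It has degree $p^j$ and is $T$-invariant. By coprimeness, it extends to some $\hat\delta\in\Irr(E_0T)$. Set $\gamma=\tilde\lambda_1\hat\delta\in\Irr H$.

Suppose that $\gamma$ is induced from a character of $U\leq H$. Then $|H:U|$ divides $p^j$, and we may assume that $U$ contains the Sylow $q$-subgroup $W_1T$. The group $U\cap E_0$ is $T$-invariant and has order at least $p^{j+1}$. By Lemma~\ref{l:hermitian}(b), it covers $E_0/Z$ and so equals $E_0$. Thus $U=H$, and $\gamma$ is primitive.

By the claim, $\chi=(\lambda\times\delta)^G$ is irreducible. By Mackey's formula, the restriction of $\gamma^G$ to $W\times E_0$ contains $(\lambda_1\times\delta)^{W\times E_0}$, and hence $\lambda\times\delta$. So $\chi$ is a constituent of $\gamma^G$. Finally, $|W:W_1|=|T|$ yields $|H|=|W\times E_0|$. Thus $\gamma^G(1)=\chi(1)$, and $\gamma^G=\chi$.
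\end{proof}

\begin{remark}
For $p=3$ and $q=7$, we have $|R_0|=19$. Then $|G|=3^{19}\cdot7^{49}\cdot19^7$ has only three prime divisors, and $\gamma(1)=27$.
\end{remark}

\section{Symplectic modules}\label{sec:sympl}

From now on, all groups have odd order and hence are solvable, and $p$ is an odd prime. Let $A$ act on an abelian $p$-group $X$, preserving an alternating form $X\times X\to\mathbb C^*$. We allow the radical $\rad X=X^\perp$ to be nontrivial. We say that $X$ is \emph{hyperbolic} for $A$ if it has an $A$-invariant subgroup $I$ with $I=I^\perp$. It is \emph{anisotropic} if no nontrivial $A$-invariant subgroup is isotropic.

For a self-dual simple $\FF_pA$-module $U$, let $w_U(X)\in\mathbb Z/2$ be the multiplicity of $U$ as a composition factor of $X/\rad X$, taken modulo $2$. The next lemma is known: (c) is due to Loukaki~\cite{loukakihyp}, and (d) to Dade~\cite{dade81}. We include a short proof.

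\begin{lemma}\label{l:witt}
\begin{enumerate}
\item[(a)] If $Y\leq X$ is $A$-invariant and $Y^\perp\leq Y$, then $w_U(Y)=w_U(X)$.
\item[(b)] $X$ is hyperbolic for $A$ if and only if $w_U(X)=0$ for all $U$.
\item[(c)] If $X$ is hyperbolic for all cyclic $p'$-subgroups of $A$, then it is hyperbolic for $A$.
\item[(d)] If $X$ is hyperbolic for a subgroup of $p$-power index, then it is hyperbolic for $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\rad Y=Y^\perp$, and $X/Y$ is dual to $Y^\perp/\rad X$. This gives (a), and also the ``only if'' part of (b).

For the converse, let $I$ be a maximal $A$-invariant isotropic subgroup. By (a), we may replace $X$ by $I^\perp/I$, which is anisotropic. Then $X$ is an orthogonal sum of simple modules with nondegenerate forms. It suffices to show that no two of them are isomorphic.

Let $U$ be one of them. Taking adjoints defines an automorphism $a\mapsto\bar a$ of the field $\End_A(U)$. If this were the identity, then $U$ would be absolutely simple and self-dual over that field. As $|A|$ is odd, $U$ would be the trivial module, which has no nonzero alternating form. So the automorphism has order two. On a second summand isomorphic to $U$, the form can be written as $\langle xa,y\rangle$ with $a=\bar a\neq0$. Choose $c$ with $ac\bar c=-1$. Then the elements $(x,xc)$ form an isotropic submodule, a contradiction.

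By Artin's theorem, $|A|\,1_A=\sum_Ca_C(1_C)^A$, where $C$ runs over the cyclic subgroups and $a_C\in\mathbb Z$. Let $[X]$ be the class of $X/\rad X$ in the Grothendieck group of $\FF_pA$-modules. Then $|A|\,[X]=\sum_Ca_C[X_C]^A$. A cyclic group has the same simple modules as its $p'$-part. So the hypothesis of (c) and part (b) show that each $[X_C]$ has the form $[Y]+[Y^*]$. The same then holds for $[X_C]^A$. As $|A|$ is odd, all $w_U(X)$ vanish, and (c) follows. Finally, (d) follows from (c) and Hall's theorem.
\end{proof}

The following is the usual argument of Hall and Higman.

\begin{lemma}\label{l:hall}
Let $Z\leq R$ be normal $p$-subgroups of $G$, where $Z$ is central and has a faithful linear character $\zeta$. Suppose that $Z$ contains every abelian normal subgroup of $G$ that lies in $R$. Then $R'\leq Z$, and $R/Z$ with the form $\zeta([x,y])$ is anisotropic for $G$.
\end{lemma}
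\begin{proof}
If $R$ had class $c\geq3$, then the $(c-1)$-th term of its lower central series would be abelian but not central. So $R'\leq\mathbf Z(R)=Z$. An invariant isotropic subgroup has an abelian normal preimage.
\end{proof}

\section{Induction and fully ramified sections}\label{sec:ind}

We call an irreducible character \emph{$p'$-induced} if it is induced from a character of $p'$-degree. The latter may always be chosen primitive. We will use without comment that if a normal subgroup acts by scalars in $\gamma^G$, where $\gamma\in\Irr H$, then it is contained in $H$.

\begin{lemma}\label{l:exchange}
Let $B\nteq G$ be abelian and $H\leq G$. Let $\gamma\in\Irr H$ be homogeneous on $H\cap B$, with $\gamma^{HB}$ irreducible, and let $\mu\in\Irr B$ lie below $\gamma^{HB}$. Then $|H:H_\mu|$ divides $|B|$. Moreover, $\gamma_{H_\mu}$ is irreducible and extends to some $\gamma_1\in\Irr(H_\mu B\mid\mu)$ with $\gamma_1^{HB}=\gamma^{HB}$.
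\end{lemma}
\begin{proof}
The restriction of $\gamma^{HB}$ to $B$ is $\gamma(1)$ times the sum of the extensions of a linear character of $H\cap B$. These extensions form one $H$-orbit, so $|H:H_\mu|=|B:H\cap B|$. The Clifford correspondent $\gamma_1$ over $\mu$ has degree $\gamma(1)$, and is irreducible on $H_\mu$. By Mackey's formula, it is a constituent of $(\gamma_{H_\mu})^{H_\mu B}$. Thus it restricts to $\gamma_{H_\mu}$.
\end{proof}

\begin{cor}\label{c:clifford}
Let $B\nteq G$ be abelian or a $p'$-group. If $\chi\in\Irr G$ is $p'$-induced, then so is its Clifford correspondent over any irreducible constituent of $\chi_B$.
\end{cor}
\begin{proof}
Write $\chi=\xi^G$, with $\xi\in\Irr H$ primitive of $p'$-degree. If $B$ is abelian, apply Lemma~\ref{l:exchange}. If $B$ is a $p'$-group, then $\xi^{HB}$ and its Clifford correspondents have $p'$-degree.
\end{proof}

\begin{hyp}\label{h:section}
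$R\nteq G$ is a $p$-group, $R'\leq Z\leq R\cap\mathbf Z(G)$, and $\zeta$ is a faithful linear character of $Z$. The group $V=R/Z$ carries the form $\zeta([x,y])$. Furthermore, $Z\leq H\leq G$, and $A\leq H$ is a $p'$-group with $(H\cap R)A\nteq H$. We write $V_H=(H\cap R)/Z$.
\end{hyp}

In this situation, $V$ is the orthogonal product of $\mathbf C_V(A)$ and $[V,A]$, and $V_H$ decomposes accordingly. Baer's formula $x+y=xy[y,x]^{1/2}$ turns $R$ into an abelian group on which $G$ acts, and $x+y=xy$ when $x$ and $y$ commute. The subgroup $[(R,+),A]$ maps bijectively onto $[V,A]$. Let $\tilde v$ denote the element of this subgroup that lies over $v\in[V,A]$.

\begin{lemma}\label{l:intertwine}
Assume Hypothesis~\ref{h:section}. Let $H\cap R\leq H_0\leq H$, and let $W$ be an $H_0$-invariant subgroup of $[V,A]\cap V_H^\perp$.
\begin{enumerate}
\item[(a)] The element $c=\sum_{w\in W}\tilde w$ of $\mathbb CG$ commutes with $H_0$.
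\item[(b)] Let $\alpha\in\Irr(H\mid\zeta)$ be homogeneous on $H\cap R$. Let $G_0\leq G$ contain $H_0$ and the preimage of $W$. If $(\alpha_{H_0})^{G_0}$ is irreducible, then $W\leq V_H$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Frattini argument, $H_0=(H\cap R)\mathbf N_{H_0}(A)$. The first factor centralizes every $\tilde w$, and the second permutes these elements. This proves (a).

Let $\mathcal M$ be a module affording $\alpha$. By (a), the map $m\mapsto m\otimes c$ is an $H_0$-homomorphism from $\mathcal M$ to $\mathcal M\otimes_{\mathbb CH_0}\mathbb CG_0$. By irreducibility and Frobenius reciprocity, it is a multiple of $m\mapsto m\otimes1$.

For $u\in W\cap V_H$, the element $\tilde u$ lies in $[\mathbf Z(H\cap R),A]$. Since $\alpha$ is homogeneous on $H\cap R$, the group $\mathbf Z(H\cap R)$ acts on $\mathcal M$ through an $A$-invariant linear character. So $\tilde u$ acts trivially. For $w\in W$, the component of $m\otimes c$ in $\mathcal M\otimes\tilde w$ is therefore
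\[
 \sum_{u\in W\cap V_H}m\tilde u\otimes\tilde w=|W\cap V_H|\;m\otimes\tilde w .
\]
This is nonzero when $m\neq0$, which forces $w\in V_H$.
\end{proof}

\begin{cor}\label{c:lagrange}
Assume Hypothesis~\ref{h:section}. If $\xi\in\Irr(H\mid\zeta)$ is primitive of $p'$-degree and $\xi^{HR}$ is irreducible, then $[V,A]$ is hyperbolic for $H$.
\end{cor}
\begin{proof}
On $H\cap R$, the character $\xi$ is a multiple of a linear character. So $V_H$ is isotropic. Lemma~\ref{l:intertwine}(b) with $H_0=H$ yields $[V,A]\cap V_H^\perp=[V,A]\cap V_H$, and this is the required subgroup.
\end{proof}

The next result is close to the main theorem of Dade~\cite{dade81}.

\begin{prop}\label{p:restrict}
Let $\alpha\in\Irr G$ be primitive and nonlinear of $p$-power degree. Let $H\leq G$ have $p$-power index, and suppose that $\alpha_H$ is irreducible. Then $\alpha_H$ is not monomial.
\end{prop}
\begin{proof}
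We may assume that $\alpha$ is faithful. Then the abelian normal subgroups of $G$ are central and cyclic, and $\mathbf O_{p'}(G)$ is central, too. Set $R=\mathbf O_p(G)$ and $Z=\mathbf Z(R)$. By Lemma~\ref{l:hall}, $V=R/Z$ is anisotropic. In particular, $\alpha$ vanishes on $R\setminus Z$.

Suppose that $\alpha_H=\lambda^H$, with $\lambda$ a linear character of $H_1$. We may replace $H$ and $H_1$ by their products with $Z$. As $|G:H_1|$ is a power of $p$, the group $H_1$ contains a Hall $p'$-subgroup $A$ of $\mathbf O_{p,p'}(G)$. If $A$ centralized $V$, then $A=\mathbf O_{p'}(G)$ would be central. Since $\mathbf O_{p'}(G/R)$ contains its centralizer in $G/R$, we would get $G=R\times A$, and $\alpha$ would be linear. So $[V,A]\neq1$.

Set $W=[V,A]\cap V_H^\perp$. The element $c$ of Lemma~\ref{l:intertwine}(a) commutes with $H$, and so acts as a scalar in a representation affording $\alpha$. For $1\neq w\in W$, this gives $\alpha(c\tilde w^{-1})=0$, while the definition of $c$ gives $\alpha(c\tilde w^{-1})=\alpha(1)$. Hence $W=1$. Since $[V,A]$ is nondegenerate, its preimage $R_1=[R,A]Z$ is contained in $H$.

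Now $R_1$ and $R_1A$ are normal in $G$, and $\lambda^{H_1R_1}$ is irreducible. By Corollary~\ref{c:lagrange}, $[V,A]$ is hyperbolic for $H_1$. By Lemma~\ref{l:witt}(d), it is hyperbolic for $G$, a contradiction.
\end{proof}

\section{Good elements}\label{sec:good}

Let $\phi$ be a $G$-invariant irreducible character of $K\nteq G$. An element $s\in G$ is \emph{good} for $\phi$ if $\phi$ extends to $K\langle s,y\rangle$ for all $y\in G$ with $[s,y]\in K$. This notion is due to Gallagher~\cite{gall}; see~\cite[Section~2]{ladisch} for its description by a bilinear form. It is preserved by isomorphisms of character triples.

Suppose that $K$ is central and $\phi$ is faithful. Then a good element $s$ is not conjugate to $ks$ for any $1\neq k\in K$. It follows that $\chi(s)\neq0$ for some $\chi\in\Irr(G\mid\phi)$.

\begin{hyp}\label{h:layers}
$K\leq L\leq M$ are normal subgroups of $G$, where $K$ and $M/L$ are $p'$-groups and $L/K$ is a $p$-group. Furthermore, $Z\leq L$ is a central $p$-subgroup of $G$ with a faithful linear character $\zeta$, and $V=L/KZ$ is abelian. We give $V$ the form $\zeta([x,y])$, computed in $L/K$. For $\theta\in\Irr K$, we set $V_\theta=L_\theta/KZ$.
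\end{hyp}

\begin{prop}\label{p:goodhyp}
Assume Hypothesis~\ref{h:layers}, and let all characters in $\Irr(G\mid\zeta)$ be $p'$-induced. Let $\theta\in\Irr K$, and let $s\in M_\theta$ be a $p'$-element that is good for $\theta\times\zeta$ in $G_\theta$. Then $V_\theta$ is hyperbolic for $\langle s\rangle$.
\end{prop}
\begin{proof}
By Corollary~\ref{c:clifford}, we may assume that $\theta$ is invariant in $G$. Since $\theta\times1_Z$ extends to $L$, the radical of $V$ consists of the elements that are good for $\theta\times\zeta$ in $L$. By Lemma~\ref{l:witt}(b), the conclusion depends only on the module $V/\rad V$.

We may therefore pass from $(G,KZ,\theta\times\zeta)$ to an isomorphic character triple $(G^*,Z^*,\zeta^*)$, where $Z^*$ is central of odd order and $\zeta^*$ is faithful~\cite[Theorem~11.28]{isaCT}. All characters in $\Irr(G^*\mid\zeta^*)$ are $p'$-induced, because in $G$ the inducing subgroups can be chosen to contain $KZ$. Let $R$ be the Sylow $p$-subgroup of $L^*$. It is normal in $G^*$, and $R/(R\cap Z^*)=V$. Let $s^*\in M^*$ be a $p'$-element corresponding to $s$.

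Choose $\chi\in\Irr(G^*\mid\zeta^*)$ with $\chi(s^*)\neq0$. Write $\chi=\xi^{G^*}$, with $\xi\in\Irr H$ primitive of $p'$-degree. After conjugating $H$, we have $s^*\in H$. Let $A$ be a Hall $p'$-subgroup of $H\cap M^*$ containing $s^*$. Then $(H\cap R)A=H\cap M^*\nteq H$. By Corollary~\ref{c:lagrange}, $[V,A]$ is hyperbolic for $H$. As $s$ acts trivially on the orthogonal complement $\mathbf C_V(A)$, the result follows.
\end{proof}

To produce good elements, we need the following known result on the Isaacs correspondence~\cite{i73}. The last assertion is due to Lewis~\cite{lewis97}; see Ladisch~\cite[Section~14]{ladisch} for a stronger form.

\begin{thm}\label{t:isaacs}
Let $Q\nteq Y$ and $D\leq Y$, where $Q$ has odd order prime to $|D|$ and $QD\nteq Y$. There is a bijection $\theta\mapsto\theta^*$ from the $D$-invariant irreducible characters of $Q$ onto $\Irr\mathbf C_Q(D)$. It depends only on the action of $D$ on $Q$, and commutes with the action of $\mathbf N_Y(D)$. If $\theta$ is invariant in $Y$, then the character triples $(Y,Q,\theta)$ and $(\mathbf N_Y(D),\mathbf C_Q(D),\theta^*)$ are isomorphic.
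\end{thm}

Let $s$ be a $p'$-element acting on $V$, and let $d$ divide its order. We write $V^{(d)}$ for the largest $s$-invariant subgroup on each of whose composition factors $s$ acts with order exactly $d$. Then $V$ is the orthogonal direct product of the groups $V^{(d)}$, and every $s$-invariant subgroup decomposes accordingly.

\begin{prop}\label{p:construct}
Assume Hypothesis~\ref{h:layers}, with $K$ nilpotent. Write the irreducible characters of $K$ as products $\theta=\prod_q\theta_q$ of characters of the Sylow subgroups. Let $s\in M$ be a $p'$-element, let $d$ divide its order, and let $y_q$ be the $q'$-part of $s^d$. Let $V_0\leq V^{(d)}$ be $s$-invariant. Then there is an $s$-invariant subgroup $X$, with $V_0\leq X\leq V^{(d)}$, such that the following hold.
\begin{enumerate}
\item[(a)] If $V_0\leq V_\theta$, and $y_q$ fixes $\theta_q$ for every $q$, then $X\leq V_\theta$.
\item[(b)] There is an $s$-invariant $\theta\in\Irr K$ with $V_\theta\cap V^{(d)}=X$, such that $s$ is good for $\theta\times\zeta$ in $G_\theta$.
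\end{enumerate}
\end{prop}
\begin{proof}
Use bars for images in $G/K$. Let $\bar P$ be the preimage of $V^{(d)}$ in $L/K$, and let $\bar C=\mathbf C_{\bar G}(\bar s)$. Then $\bar C$ normalizes $\bar P$, and $\bar s^d$ centralizes $\bar P$.

Let $q$ divide $|K|$, and let $Q$ be the Sylow $q$-subgroup of $K$. All constructions that depend on $q$ take place in $G/\mathbf O_{q'}(K)$. The preimage of the $q'$-group $\bar P\times\langle\bar y_q\rangle$ has the form $Q\rtimes B$, and is normal in the preimage $Y$ of $\bar P\bar C$. With $Y_0=\mathbf N_Y(B)$, we have
\[
 Y=QY_0\qquad\text{and}\qquad Y_0\cap Q=\mathbf C_Q(B).
\]
Choose $s_0\in Y_0$ with image $\bar s$. The group $B$ maps onto $V^{(d)}$, with kernel $Z\times\langle\bar y_q\rangle$. For a subgroup $V_1\leq V^{(d)}$, let $D(V_1)\nteq B$ be its preimage. Set $C_q=\mathbf C_Q(D(V_0))$. Then $V^{(d)}$ acts on $C_q$, and $s_0$ normalizes $C_q$.

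Let $X$ be the subgroup of $V^{(d)}$ that acts trivially on $C_q$ for every $q$. It is $s$-invariant and contains $V_0$, and $C_q=\mathbf C_Q(D(X))$. In the situation of (a), $\theta_q$ is $D(V_0)$-invariant, and $X$ fixes its correspondent in $\Irr C_q$. So $X$ fixes $\theta_q$, which proves (a).

Next we find a suitable linear character of $C_q$. Let $\Lambda$ be the group of linear characters of $C_q$ of order dividing $q$, viewed as a vector space over $\FF_q$. The $q'$-part of $s_0^d$ normalizes $B$ and maps to $\bar y_q$. It thus lies in $B$, and even in $D(V_0)$. So $s_0^d$ acts on $\Lambda$ as a $q$-element.

Over the algebraic closure of $\FF_q$, the space $[\Lambda,B]$ is a sum of weight spaces for nontrivial linear characters of $V^{(d)}$. By the definition of $V^{(d)}$, each of these weights has an orbit of length exactly $d$ under $\langle s\rangle$. Group the weights into orbits $\Omega$ under the joint action of $s$ and the Galois group. This gives a decomposition $[\Lambda,B]=\bigoplus_\Omega\Lambda_\Omega$ over $\FF_q$.

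Each weight space contains a nonzero vector $m$ fixed by $s_0^d$, and then $m+ms_0+\dots+ms_0^{d-1}$ is nonzero and fixed by $s_0$. Hence $\Lambda_\Omega$ contains a nonzero $s_0$-fixed vector $\lambda_\Omega$. Its stabilizer in $V^{(d)}$ is $s$-invariant and lies in the kernel of some weight in $\Omega$. It therefore lies in the kernel of every weight in $\Omega$.

Let $\lambda_q\in\Lambda$ be the product of the $\lambda_\Omega$. It is fixed by $s_0$. Its stabilizer in $V^{(d)}$ is the kernel of the action on $\Lambda$, and so, by coprimeness, the kernel of the action on $C_q$. Since $\lambda_q\in[\Lambda,B]$, it is trivial on $\mathbf C_Q(B)$.

Let $\theta_q\in\Irr Q$ correspond to $\lambda_q$ with respect to $D(X)$, and set $\theta=\prod_q\theta_q$. Then $\theta$ is $s$-invariant, and $V_\theta\cap V^{(d)}=X$.

Let $S$ be the stabilizer of $\theta$ in the preimage of $\bar C$. We claim that $\theta$ extends to $S$. Fix $q$ again. As $S$ normalizes $X$, the product $Y_1=SD(X)$ is a subgroup of $Y$ that fixes $\theta_q$, and $QD(X)\nteq Y_1$. We have $Y_1=QS_0$ with $S_0=Y_1\cap Y_0$, and $\mathbf N_{Y_1}(D(X))=C_qS_0$. The character $\lambda_q$ is $S_0$-invariant, and trivial on $C_q\cap S_0\leq\mathbf C_Q(B)$. It therefore extends to $C_qS_0$. By Theorem~\ref{t:isaacs}, $\theta_q$ extends to $Y_1$. The product of these extensions over all $q$ yields an extension of $\theta$ to $S$, as claimed.

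Finally, let $y\in G_\theta$ with $[s,y]\in KZ$. As $s$ is a $p'$-element and $Z$ is a central $p$-group, we have $[s,y]\in K$. So $KZ\langle s,y\rangle$ lies in $S$ and is abelian modulo $K$. We can multiply an extension of $\theta$ to this group by a linear character of the quotient, so that it lies over $\zeta$. Thus $s$ is good.
\end{proof}

\section{Normal subgroups of small derived length}\label{sec:positive}

\begin{thm}\label{t:positive}
Let $G$ be an M-group of odd order and $N\nteq G$. Suppose that $N/\mathbf F(N)$ has an abelian normal subgroup with nilpotent factor group. Then $N$ is a super M-group, and in particular an M-group.
\end{thm}

The hypothesis holds when $N''$ is nilpotent. Taking $N=G$, we see that Isaacs' conjecture is true for groups of derived length at most $3$.

We use Gajendragadkar's $\pi$-special characters, for $\pi=\{p\}$ and $\pi=p'$. The following facts can be found in~\cite[Chapter~2]{isaSolv}.
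\begin{itemize}
\item A primitive character is the product of a $p$-special and a $p'$-special character.
\item A $\pi$-special character has $\pi$-degree, and has every normal $\pi'$-subgroup in its kernel. Its constituents on normal subgroups are $\pi$-special, and its restriction to a subgroup of $\pi'$-index is irreducible and $\pi$-special.
\item An invariant $\pi$-special character of a normal subgroup of $\pi'$-index has a unique $\pi$-special extension.
\item In groups of odd order, if $\psi$ induces irreducibly from a subgroup of $\pi$-index, then $\psi$ is $\pi$-special if and only if the induced character is.
\end{itemize}
We prove the theorem one prime at a time.

\begin{prop}\label{p:local}
Let $K\leq L\leq M\leq N$ be normal subgroups of $G$. Suppose that $K$ and $M/L$ are $p'$-groups, that $L/K$ and $N/M$ are $p$-groups, and that $K$ and $L'$ are nilpotent. Let $Z\leq L$ be a normal $p$-subgroup of $G$ with a $G$-invariant linear character $\zeta$, such that all characters in $\Irr(G\mid\zeta)$ are $p'$-induced.

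Let $H\leq N$ and $\alpha,\beta\in\Irr H$, where $\alpha$ has $p$-power degree, and $\beta$ is $p'$-special and homogeneous on $H\cap K$. If $(\alpha\beta)^N\in\Irr(N\mid\zeta)$, then $\alpha$ is monomial.
\end{prop}
\begin{proof}
Take a counterexample with $|G:Z|$ minimal. Then $\alpha$ is induced from a nonlinear primitive character of a subgroup of $p$-power index. Passing to this subgroup and restricting $\beta$, we may assume that $\alpha$ is primitive. Moving a linear factor from $\alpha$ to $\beta$, we may also assume that $\alpha$ is $p$-special. We have $Z\leq H$, and $\alpha$ lies over $\zeta$. After factoring out $\ker\zeta$, the group $Z$ is central and $\zeta$ is faithful.

\medskip\noindent\emph{Step 1: $L/KZ$ is abelian.}
Set $E=\mathbf O_p(L)$. Suppose that $G$ has an abelian normal subgroup $B$ with $Z<B\leq E$. The character $\gamma=\alpha\beta$ is homogeneous on $H\cap B$, so Lemma~\ref{l:exchange} provides $\mu\in\Irr B$ and $\gamma_1\in\Irr(H_\mu B\mid\mu)$. We can write $\gamma_1=\alpha_1\beta_1$, where $\alpha_1$ is the extension of $\alpha_{H_\mu}$ over $\mu$, and $\beta_1$ is the extension of $\beta_{H_\mu}$ that is trivial on $B$.

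Since $H_\mu$ has $p$-power index in $H$, the character $\beta_1$ is $p'$-special. It is homogeneous on $H_\mu B\cap K=H\cap K$. By Corollary~\ref{c:clifford}, the hypotheses hold for $G_\mu$, $N_\mu$, $B$ and $\mu$, with the series intersected with $G_\mu$. By minimality, $\alpha_1$ is monomial. Since $B$ acts by scalars, $\alpha_{H_\mu}$ is monomial as well. This contradicts Proposition~\ref{p:restrict}.

So there is no such $B$, and $E/Z$ is anisotropic by Lemma~\ref{l:hall}. The group $L$ acts on $E/Z$ as a $p$-group. The fixed points of $L$ in $[E/Z,L]$ form an invariant isotropic subgroup, so $[E/Z,L]=1$. Since the form on $E/Z$ is nondegenerate, an automorphism of $E$ that is trivial on $Z$ and on $E/Z$ is inner. In $\bar G=G/K$, we thus have $\bar L=\bar E\,\bar C$ with $\bar C=\mathbf C_{\bar L}(\bar E)$. As $L'$ is nilpotent, $\bar L'\leq\bar E$. Hence $\bar C'\leq\bar C\cap\bar E=Z$, and so $\bar L'\leq Z$.

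We are now in the situation of Hypothesis~\ref{h:layers}. We view $\alpha$ as a character of $\bar H$, and write $V_H=(\bar H\cap\bar L)/Z$.

\medskip\noindent\emph{Step 2: $V_H$ is not hyperbolic for $H$.}
An $H$-invariant isotropic subgroup of $V_H$ has an abelian normal preimage in $\bar H$. This preimage acts by scalars, as $\alpha$ is primitive. So the subgroup lies in $\rad V_H$.

If $V_H$ were hyperbolic, then $H\cap L$ would thus act by scalars. So would $H\cap M$, because $M/L$ is a $p'$-group and $\alpha$ is primitive of $p$-power degree. Then $H/\ker\alpha$ would be nilpotent, and $\alpha$ would be linear. This proves the assertion.

By Lemma~\ref{l:witt}, there are a $p'$-element $s\in H$ and a self-dual simple $\langle s\rangle$-module $U$ with $w_U(V_H)=1$. Note that $s\in M$. Let $d$ be the order of $s$ on $U$. We have $d>1$, since $\mathbf C_{V_H}(s)$ is hyperbolic for $\langle s\rangle$. Let $A$ be a Hall $p'$-subgroup of $\bar H\cap\bar M$ containing $\bar s$. Then $V^{(d)}\leq[V,A]$, and Hypothesis~\ref{h:section} holds for $\bar G$, $\bar L$, $\bar H$ and $A$.

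\medskip\noindent\emph{Step 3: If $\theta\in\Irr K$ lies below $\beta^{HK}$, then}
\begin{equation}\label{eq:coisotropic}
 V_H\leq V_\theta\qquad\text{and}\qquad V_\theta\cap[V,A]\cap V_H^\perp\leq V_H .
\end{equation}
Since $(\alpha\beta)^{HK}=\alpha\cdot\beta^{HK}$, the character $\beta^{HK}$ is irreducible, and hence $p'$-special. Its constituents on $HK\cap L$ restrict irreducibly to $K$, which gives the first inclusion.

Set $H_0=(HK)_\theta$, and let $\beta_0\in\Irr H_0$ be the Clifford correspondent of $\beta^{HK}$. Let $\hat\theta$ be the $p'$-special extension of $\theta$ to $L_\theta$. It is invariant in $H_0L_\theta$. Its restriction to $H_0\cap L$ is irreducible and lies below $\beta_0$. In this situation, restriction is a bijection from the irreducible characters of $H_0L_\theta$ over $\hat\theta$ onto those of $H_0$ over $\hat\theta_{H_0\cap L}$ (see~\cite[Section~14]{ladisch}). So $\beta_0$ has an extension $\tilde\beta$ to $H_0L_\theta$. The character
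\[
 (\alpha_{H_0}\beta_0)^{H_0L_\theta}=(\alpha_{H_0})^{H_0L_\theta}\cdot\tilde\beta
\]
induces to $(\alpha\beta)^N$. Thus $(\alpha_{H_0})^{H_0L_\theta}$ is irreducible, and the second inclusion follows from Lemma~\ref{l:intertwine}(b).

\medskip\noindent\emph{Step 4: The contradiction.}
Apply Proposition~\ref{p:construct} to $V_0=V_H\cap V^{(d)}$, and let $X$ be the resulting subgroup. Let $\phi=\prod_q\phi_q$ be the irreducible constituent of $\beta_{H\cap K}$, and let $Q$ be the Sylow $q$-subgroup of $K$. The $q'$-element $y_q\in H$ fixes $\phi_q\in\Irr(H\cap Q)$. Going up the chain of successive normalizers of $H\cap Q$ in $Q$, we obtain from~\cite[Theorem~13.28]{isaCT} a $y_q$-invariant constituent $\theta_q$ of $\phi_q^Q$.

The product $\theta=\prod_q\theta_q$ lies below $\beta^{HK}$. By~\eqref{eq:coisotropic} and Proposition~\ref{p:construct}(a), we have $X\leq V_\theta$. Since $X\leq V^{(d)}$, the second part of~\eqref{eq:coisotropic} gives
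\[
 X\cap V_0^\perp=X\cap V_H^\perp\leq V_H\cap V^{(d)}=V_0 .
\]
By Lemma~\ref{l:witt}(a), it follows that $w_U(X)=w_U(V_0)=w_U(V_H)=1$.

Now let $\theta'$ be the character provided by Proposition~\ref{p:construct}(b). Then $s$ is good for $\theta'\times\zeta$, and $w_U(V_{\theta'})=w_U(X)=1$. This contradicts Proposition~\ref{p:goodhyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:positive}]
Set $F=\mathbf F(N)$, and let $D/F$ be the nilpotent residual of $N/F$. By hypothesis, $D/F$ is abelian. Let $H\leq N$, and let $\gamma\in\Irr H$ be primitive with $\gamma^N$ irreducible.

Given an odd prime $p$, write $\gamma=\alpha\beta$, where $\alpha$ is $p$-special and $\beta$ is $p'$-special. Then $\alpha$ is primitive, too. Let $K=\mathbf O_{p'}(F)$, let $L/F$ be the Sylow $p$-subgroup of $D/F$, and let $M/D$ be the Hall $p'$-subgroup of $N/D$. These groups are normal in $G$, and $L'\leq F$. The character $\beta$ is homogeneous on $H\cap K$, because $\gamma$ is homogeneous there and $H\cap K\leq\ker\alpha$.

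Proposition~\ref{p:local}, with $Z=1$, shows that $\alpha$ is monomial, and hence linear. Thus no prime divides $\gamma(1)$.
\end{proof}

\end{document}
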